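\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{fullpage,amssymb,mathtools,hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand\Dhat{{\hat\Delta}}
\newcommand\Ad{\operatorname{Ad}}
\newcommand\Op{\operatorname{Op}}
\newcommand\HS{\mathrm{HS}}
\newcommand\T{\mathbb T}
\newcommand\G{\mathcal G}
\newcommand\CF{\mathcal F}
\newcommand\CJ{\mathcal J}
\newcommand\tr{\triangleright}

\begin{document}


\title{Cocycle bicrossed products from essentially bijective
\texorpdfstring{$1$}{1}-cocycles: a direct approach}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bieliavsky, Gayral, Neshveyev and Tuset attached a dual unitary $2$-cocycle to every
extension $0\to V\to G\to Q\to1$ of locally compact groups with abelian kernel and a
compatible essentially bijective $1$-cocycle $Q\to\hat V$. They computed the multiplicative
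unitary of the deformed quantum group and deduced that this quantum group is a cocycle
bicrossed product. We give a short proof of these results, in the same generality and with
the same formulas.

We realize $L^2(G)$ by $V$-equivariant functions on $G\times Q$, which removes the extension
cocycle from the operators involved. The multiplicative unitary can then be written in one
line and the pentagon relation checked by hand. Neither De Commer's twisting theorem nor a
computation of modular conjugations is needed.
\end{abstract}

\maketitle

\section*{Introduction}

The subject of this paper is a theorem of Bieliavsky, Gayral, Neshveyev and
Tuset~\cite{BGNT2}. Consider an extension $0\to V\to G\to Q\to1$ of locally compact groups
with abelian kernel, and a $1$-cocycle $\eta\colon Q\to\hat V$ that is a measure class
isomorphism and has trivial cup product with the extension class. From these data they produce
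a \emph{dual unitary $2$-cocycle}, meaning a unitary $\Omega\in W^*(G)\bar\otimes W^*(G)$ with
$$
(\Omega\otimes1)(\Dhat\otimes\iota)(\Omega)=(1\otimes\Omega)(\iota\otimes\Dhat)(\Omega).
$$
Their main result \cite[Theorems~3.1 and~3.3, Corollary~3.4]{BGNT2} gives explicit formulas
for $\Omega$ and for the multiplicative unitary of
$\hat G_\Omega=(W^*(G),\Omega\Dhat(\cdot)\Omega^*)$, and identifies $\hat G_\Omega$ with a
cocycle bicrossed product defined by two copies of $Q$ inside $Q\ltimes\hat V$. Our aim is to
give a short proof of all three statements.

For finite groups the construction goes back to Etingof and Gelaki~\cite{EG} in the split case
and to Ben David and Ginosar~\cite{BG} in general. For semidirect products with a free dual
orbit of full measure the theorem was proved in~\cite{BGNT1} and then, with an additional
$2$-cocycle on $Q$, by Gayral and Marie~\cite{GM}. Earlier, Stachura~\cite{St} had used
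groupoids to obtain a quantum $ax+b$ group by twisting.

The proof in~\cite{BGNT2} starts from a Galois object and a quantization map, as does the
recent construction~\cite{BGNT3} for a different class of groups. One extracts $\Omega$ from
the Galois map, compares two GNS-representations of the Galois object in order to find its
modular conjugation, and inserts the result into De Commer's formula~\cite{DC} for the
multiplicative unitary. Each step creates phase factors, and reducing them takes up much of
two appendices.

We depart from this in two ways. First, we write $L^2(G)$ as a space of $V$-equivariant
functions on $G\times Q$, which is Mackey's induction in stages. The extension cocycle is then
absorbed by the product of $G$, and all phase computations come down to a single
identity,~\eqref{eq:key}. Second, we do not derive the multiplicative unitary from general
theory. We write it down and check that it implements the deformed coproduct and satisfies the
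pentagon relation. The only substantial result we quote is the existence of cocycle bicrossed
products, due to Vaes and Vainerman~\cite{VV}, in the pentagonal form provided by Baaj,
Skandalis and Vaes~\cite{BSV}. It is also used in~\cite{BGNT2}, and is needed just to state the
theorem.

We claim novelty only for the proof. The cocycle $\Omega$, the representation $\pi$, the
quantization map, the map $T$ and the final formulas are those of~\cite{BGNT2}. The shape
$Y\hat W\Omega^*$ of the factorization in Proposition~\ref{prop:implement} is suggested by De
Commer's formula.

\smallskip

Section~\ref{sec:setup} fixes the notation and introduces the model of $L^2(G)$. In
Section~\ref{sec:cocycle} we define $\Omega$ and verify the cocycle identity. We then show that
$\Omega$ is the cocycle obtained in~\cite{BGNT2} from a Galois object, reproving the Galois
property on the way. Section~\ref{sec:mult}, which makes no use of Galois objects, contains the
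formula for the multiplicative unitary and the identification of $\hat G_\Omega$. The
applications to Kac cohomology in~\cite{BGNT2} are consequences of this formula, and we do not
revisit them. A short appendix, on which nothing else depends, checks that our multiplicative
unitary is normalized in the same way as De Commer's.

\section{Setup}\label{sec:setup}

All groups are locally compact and second countable. Let $Q$ act continuously by automorphisms
$v\mapsto q.v$ on an abelian group $V$, and let $G$ be the extension defined by a Borel
$2$-cocycle $\beta\colon Q\times Q\to V$. As a Borel space $G=Q\times V$, with product
$$
(q_1,v_1)(q_2,v_2)=(q_1q_2,\,v_1+q_1.v_2+\beta(q_1,q_2)).
$$
We write $e^{i\langle\xi,v\rangle}$ for the pairing of $\hat V$ with $V$, $q^\flat\xi$ for the
dual action, and $|q|$ for the modulus of $q$, so that $d(q.v)=|q|\,dv$ and
$d(q^\flat\xi)=|q|^{-1}d\xi$. Actions and characters of $Q$ are also regarded as actions and
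characters of $G$.

We fix a continuous map $\eta\colon Q\to\hat V$ satisfying
\begin{equation}\label{eq:eta}
\eta(xy)=\eta(x)+x^\flat\eta(y).
\end{equation}
We assume that $\eta$ is \emph{essentially bijective}, that is, a measure class isomorphism.
We also assume that it is \emph{compatible} with $\beta$, that is, there is a Borel map
$b\colon Q\times Q\to\T$ such that
\begin{equation}\label{eq:psi}
\psi(q_1,q_2,q_3):=e^{i\langle\eta(q_1^{-1}),\beta(q_2,q_3)\rangle}
=\frac{b(q_2,q_3)\,b(q_1,q_2q_3)}{b(q_1,q_2)\,b(q_1q_2,q_3)}.
\end{equation}
As in~\cite{BGNT2}, the cochains are normalized: $\beta(e,q)=\beta(q,e)=0$ and
$b(e,q)=b(q,e)=1$. We view $V$ as a subgroup of $G$, so $(q,v)=v\,(q,0)$ and $gv=(g.v)g$.

\begin{lemma}\label{lem:measure}
The map $\eta$ is injective. For a suitable left Haar measure $dx$ on $Q$, it carries
$|x|^{-1}dx$ to the Haar measure $d\xi$ of $\hat V$.
\end{lemma}

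\begin{proof}
If $\eta(x)=\eta(y)$, then $\eta(qx)=\eta(qy)$ for all $q$. For almost all $q$, both $qx$ and
$qy$ lie in a conull set on which $\eta$ is injective, so $x=y$. The pull-back $\mu$ of $d\xi$
is equivalent to a Haar measure, and $\mu(qA)=|q|^{-1}\mu(A)$ by~\eqref{eq:eta}. Hence
$|x|\,d\mu(x)$ is left invariant and its density is constant.
\end{proof}

We use this measure on $Q$, the measure on $V$ dual to $d\xi$, and the left Haar measure
$|q|^{-1}dq\,dv$ on $G$. The modular function of $G$ is $\Delta(q,v)=\Delta_Q(q)/|q|$. Note
that inversion on $Q$ interchanges the measures $|x|^{-1}dx$ and $\Delta(x)^{-1}dx$.

Transporting the dual action to $Q$, we put
$$
g\tr x:=\eta^{-1}(g^\flat\eta(x))\qquad(g\in G\text{ or }g\in Q,\quad x\in Q).
$$
For each $g$ this is defined for almost all $x$, and it scales the measure $|x|^{-1}dx$ by
$|g|^{-1}$. We also put
$$
\sigma_x:=(x^{-1},0)\in G,\qquad B(x,y):=b(y^{-1},x^{-1}),\qquad
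\Psi(x,y,z):=\frac{B(x,y)\,B(xy,z)}{B(y,z)\,B(x,yz)}.
$$
Then~\eqref{eq:psi}, evaluated at $(z^{-1},y^{-1},x^{-1})$, says that
\begin{equation}\label{eq:sigma}
\sigma_y\sigma_x=v\,\sigma_{xy},\quad\text{where $v\in V$ satisfies}\quad
e^{i\langle\eta(z),v\rangle}=\Psi(x,y,z)\ \text{ for all }z\in Q.
\end{equation}

\smallskip

We now describe the model of $H:=L^2(G)$. To $f\in H$ we assign the function
$$
F(g,x):=\int_Ve^{-i\langle\eta(x),v\rangle}f(vg)\,dv\qquad(g\in G,\ x\in Q).
$$
Thus $F((q,0),x)=(\CF_Vf)(q,\eta(x))$, where $\CF_V$ is the Fourier transform in the variable
$v$. By the Plancherel theorem and Lemma~\ref{lem:measure}, this identifies $H$ with the space
of Borel functions on $G\times Q$, modulo null functions, such that
\begin{equation}\label{eq:equiv}
F(vg,x)=e^{i\langle\eta(x),v\rangle}F(g,x)\qquad\text{and}\qquad
\|F\|^2=\iint|F((q,0),x)|^2\,\frac{dq}{|q|}\frac{dx}{|x|}<\infty.
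\end{equation}
The inverse map is $f(g)=\int F(g,x)\,|x|^{-1}dx$, whenever the integral converges absolutely.
From~\eqref{eq:sigma} and~\eqref{eq:equiv} we get the basic identity
\begin{equation}\label{eq:key}
B(x,y)\,B(xy,z)\,F(\sigma_{xy}g,z)=B(y,z)\,B(x,yz)\,F(\sigma_y\sigma_xg,z).
\end{equation}

Vectors in $H\otimes H$ are written $F(g,x;h,z)$. Operators on tensor powers of $H$ will be
given by substitutions that induce measure class isomorphisms of powers of $G/V\times Q$. Such
formulas hold almost everywhere and can be composed freely.

Let $\lambda$ and $\rho$ be the left and right regular representations, and let
$M:=W^*(G)=\lambda(G)''=\rho(G)'$. The coproduct $\Dhat(\lambda_g)=\lambda_g\otimes\lambda_g$
equals $\hat W^*(1\otimes\cdot\,)\hat W$, where $\hat W\in M\bar\otimes B(H)$ is given by
$(\hat Wf)(g,h)=f(hg,h)$.

\begin{lemma}\label{lem:model}
In the model~\eqref{eq:equiv} we have
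\begin{gather*}
(\lambda_kF)(g,x)=|k|\,F(k^{-1}g,k^{-1}\tr x),\qquad
(\rho_kF)(g,x)=\Delta(k)^{1/2}F(gk,x),\\
(\hat WF)(g,x;h,x'y')=|h|^{-1}F(hg,x';h,x'\tr y'),\quad\text{where }x'=h\tr x.
\end{gather*}
\end{lemma}

\begin{proof}
The formula for $\rho$ is immediate, and the one for $\lambda$ follows from
$k^{-1}vg=(k^{-1}.v)k^{-1}g$. The left side of the last formula is
$$
\iint e^{-i\langle\eta(x),v_1\rangle}e^{-i\langle\eta(x'y'),v_2\rangle}
f\big((v_2+h.v_1)hg,\,v_2h\big)\,dv_1\,dv_2.
$$
Take $v_2+h.v_1$ as a new variable in place of $v_1$, and use
$\eta(x'y')-\eta(x')=\eta(x'\tr y')$.
\end{proof}

In particular, $\lambda_v$ is multiplication by $e^{-i\langle\eta(x),v\rangle}$ for $v\in V$.
So $\lambda(V)''\subset M$ is the algebra $L^\infty(Q)$ acting in the variable $x$.

\smallskip

Finally, we recall cocycle bicrossed products. Closed subgroups $L_1,L_2$ of a group $L$ form a
\emph{matched pair} if $L_1\cap L_2=\{e\}$ and $L_1L_2$ is conull. Write
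$\ell=p_1(\ell)p_2(\ell)$ with $p_i(\ell)\in L_i$, and put
$$
w(\ell,m):=\big(\ell\,p_1(p_2(\ell)^{-1}m),\ p_2(\ell)^{-1}m\big).
$$
Let $U_w$ be the unitary on $L^2(L\times L)$ given by composition with $w$ times the square root
of the Radon--Nikodym derivative. A measurable function $\theta\colon L\times L\to\T$ is a
\emph{pentagonal $2$-cocycle} if $U=\theta U_w$ satisfies $U_{12}U_{13}U_{23}=U_{23}U_{12}$.

\begin{theorem}[\cite{VV,BSV}]\label{thm:VV}
Let $\theta$ be a pentagonal $2$-cocycle and $U=\theta U_w$. The von Neumann algebra generated
by the slices $(\iota\otimes\omega)(U)$, $\omega\in B(L^2(L))_*$, with the coproduct
$U^*(1\otimes\cdot\,)U$, is a locally compact quantum group with multiplicative unitary $U$. It
is the cocycle bicrossed product defined by $(L_1,L_2)$ and $\theta$.
\end{theorem}

Here \cite{VV} constructs the quantum group from a Kac $2$-cocycle, and \cite{BSV} identifies
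Kac cohomology with pentagonal cohomology; see \cite[Section~2.5]{GM} for this formulation.
Multiplicative unitaries are understood as in~\cite{KV}: they are defined by a GNS-map of the
left Haar weight.

\section{Dual \texorpdfstring{$2$}{2}-cocycles and Galois objects}\label{sec:cocycle}

Let $\Omega^0\in L^\infty(Q)\bar\otimes M$ be the function $x\mapsto\lambda_{\sigma_x}$. View
$B$ as an element of $L^\infty(Q)\bar\otimes L^\infty(Q)$ and define
$$
\Omega:=\bar B\,\Omega^0\in L^\infty(Q)\bar\otimes M\subset M\bar\otimes M,\qquad
\Dhat_\Omega:=\Omega\Dhat(\cdot)\Omega^*.
$$
By Lemma~\ref{lem:model} we have
\begin{align}
(\Omega F)(g,x;h,y)&=|x|^{-1}\,\overline{B(x,y)}\,F(g,x;\sigma_x^{-1}h,x\tr y),
\label{eq:Omega}\\
(\hat W\Omega^*F)(g,x;h,x'y')&=\frac{|x'|}{|h|}\,B(x',y')\,F(hg,x';\sigma_{x'}h,y'),
\quad\text{where }x'=h\tr x.\label{eq:WOmega}
\end{align}

\begin{proposition}\label{prop:cocycle}
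The unitary $\Omega$ is a dual $2$-cocycle on $G$, and
\begin{equation}\label{eq:DeltaQ}
\Dhat_\Omega(\phi)(x,y)=\phi(xy)\quad\text{for}\quad\phi\in L^\infty(Q).
\end{equation}
\end{proposition}

\begin{proof}
It is enough to check~\eqref{eq:DeltaQ} for $\phi=\lambda_v$, $v\in V$. In this case it follows
from~\eqref{eq:Omega} and $\eta(x)+\eta(x\tr y)=\eta(xy)$.

Let $\Xi\in L^\infty(Q\times Q)\bar\otimes M$ be the function
$(x,y)\mapsto\lambda_{\sigma_{xy}}$. Denoting the $Q$-variables of the three legs by $x,y,z$,
we get from~\eqref{eq:DeltaQ} that
\begin{align*}
(\Omega\otimes1)(\Dhat\otimes\iota)(\Omega)
&=(\Dhat_\Omega\otimes\iota)(\Omega)\,\Omega_{12}
=\overline{B(xy,z)B(x,y)}\ \Xi\,\Omega^0_{12},\\
(1\otimes\Omega)(\iota\otimes\Dhat)(\Omega)
&=(\iota\otimes\Dhat_\Omega)(\bar B)\,\Omega_{23}\,(\iota\otimes\Dhat)(\Omega^0)
=\overline{B(x,yz)B(y,z)}\ \Omega^0_{23}\Omega^0_{13}\,\Omega^0_{12}.
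\end{align*}
The operator $\Omega^0_{23}\Omega^0_{13}$ is the function
$(x,y)\mapsto\lambda_{\sigma_y\sigma_x}$, which is $\bar\Psi\,\Xi$ by~\eqref{eq:sigma}. Hence
the two expressions agree.
\end{proof}

The rest of this section shows that $\Omega$ is the cocycle of~\cite{BGNT2}. That cocycle is
defined in terms of the unitaries
$$
(\pi(q,v)\varphi)(y):=e^{-i\langle\eta(y),v\rangle}\,b(y^{-1},q)\,\varphi(q^{-1}y)
$$
on $L^2(Q)$, and of the quantization map $\Op\colon L^2(G)\to\HS:=\HS(L^2(Q))$, where $\Op(f)$
is the operator with kernel
$$
(y,z)\mapsto|yz|^{-1/2}\,b(y^{-1},y)\,\overline{b(z^{-1},y)}\,(\CF_Vf)(y,\eta(y)-\eta(z)).
$$
It is simpler to work with $\Op':=\Op\circ\CJ$, where $(\CJ f)(g)=\Delta(g)^{-1/2}f(g^{-1})$.

\begin{lemma}\label{lem:Op}
The kernel $k_F$ of $\Op'(F)$ is given by
\begin{equation}\label{eq:kernel}
k_F(y,yu)=\Delta(y)^{-1/2}|u|^{-1/2}\,B(y,u)\,F(\sigma_y,u).
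\end{equation}
The map $\Op'$ is unitary, $\pi(g)\Op'(F)\pi(g)^*=\Op'(\rho_gF)$, and $\pi$ is an irreducible
projective representation.
\end{lemma}

\begin{proof}
Since $\eta(y)-\eta(yu)=-y^\flat\eta(u)$, the change of variable $v\mapsto-y.v$ gives
$$
(\CF_V\CJ f)(y,\eta(y)-\eta(yu))=\Delta(y)^{-1/2}|y|\,F((y,0)^{-1},u).
$$
By~\eqref{eq:key} for the triple $(y^{-1},y,u)$ and $g=(y,0)^{-1}$, we have
$$
b(y^{-1},y)\,F((y,0)^{-1},u)=B(y,u)\,b((yu)^{-1},y)\,F(\sigma_y,u).
$$
This proves~\eqref{eq:kernel}. Unitarity follows, because inversion takes $\Delta(y)^{-1}dy$ to
$|y|^{-1}dy$.

As $\pi(v\sigma_a)=\pi(v)\pi(\sigma_a)$, it suffices to check equivariance for $g=v\in V$ and
$g=\sigma_a$. In the first case both sides multiply $k_F(y,yu)$ by
$e^{i\langle y^\flat\eta(u),v\rangle}$. In the second case
$(\pi(\sigma_a)\varphi)(y)=B(a,y)\varphi(ay)$, and the required equality
$$
B(a,y)\,\overline{B(a,yu)}\,k_F(ay,ayu)=k_{\rho_{\sigma_a}F}(y,yu)
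$$
is~\eqref{eq:key} for $(a,y,u)$. Thus $\Ad\pi$ is a continuous representation on $\HS$, so $\pi$
is projective. Finally, $\pi(V)$ generates the maximal abelian algebra $L^\infty(Q)$. Hence
$\pi(G)'$ consists of left invariant functions, that is, of scalars.
\end{proof}

Recall from \cite[Section~2.1]{BGNT1} that if $\pi$ is square-integrable with Duflo--Moore
operator $D$, then the \emph{Galois map} is the isometry
$\G\colon\HS\otimes\HS\to L^2(G;\HS)$ such that
\begin{equation}\label{eq:Galois}
\G(S_1\otimes S_2)(g)=\pi(g)S_1D^{-1/2}\pi(g)^*S_2
\end{equation}
whenever $S_1D^{-1/2}$ is bounded. If $\G$ is unitary, $(B(L^2(Q)),\Ad\pi)$ is called a
\emph{Galois object}. Put $\tilde\G:=(1\otimes\Op^*)\G(\Op\otimes\Op)$.

\begin{theorem}\label{thm:Galois}
The representation $\pi$ is square-integrable, its Duflo--Moore operator $D$ is multiplication
by $\Delta^{-1}$, and $(B(L^2(Q)),\Ad\pi)$ is a Galois object. We have
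\begin{equation}\label{eq:DBTF}
(\CJ\otimes\CJ)\tilde\G^*(1\otimes\CJ)\hat W=\Omega,
\end{equation}
and $(\CF_V\otimes\CF_V)\Omega(\CF_V^*\otimes\CF_V^*)$ maps $f$ to the function
\begin{equation}\label{eq:OmegaF}
(q_1,\xi_1;q_2,\xi_2)\mapsto
|x|^{-1}\,\overline{b(y^{-1},x^{-1})}\ \overline{\psi(y^{-1},x^{-1},xq_2)}\,
f(q_1,\xi_1;xq_2,x^\flat\xi_2),
\end{equation}
where $x=\eta^{-1}(\xi_1)$ and $y=\eta^{-1}(\xi_2)$.
\end{theorem}

\begin{proof}
Let $D$ be multiplication by $\Delta^{-1}$, so that $\pi(g)D\pi(g)^*=\Delta(g)D$. Take
operators $S_i=\Op'(F_i)$ with bounded compactly supported kernels; they are dense in $\HS$. The
right side of~\eqref{eq:Galois} equals $\Delta(g)^{-1/2}\Op'(\rho_gF_1)D^{-1/2}\Op'(F_2)$.
By~\eqref{eq:kernel}, its kernel at $(y,yu)$ is
$$
\Delta(y)^{-1/2}|u|^{-1/2}\int B(y,x)\,B(yx,x^{-1}u)\,F_1(\sigma_yg,x)\,
F_2(\sigma_{yx},x^{-1}u)\,dx.
$$
By~\eqref{eq:key} for $(y,x,x^{-1}u)$, this is the kernel of $\Op'(E_g)$, where
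$$
E_g(h,u):=\int B(x,x^{-1}u)\,F_1(hg,x)\,F_2(\sigma_xh,x^{-1}u)\,dx.
$$
Now integrate~\eqref{eq:WOmega}, for $F=F_1\otimes F_2$ and fixed $x'y'=u$, against
$|x|^{-1}dx=|h|\,|x'|^{-1}dx'$. This returns the first leg to the usual picture of $L^2(G)$,
and the result is exactly $E_g(h,u)$. So~\eqref{eq:Galois} extends to the unitary
$$
\G=(1\otimes\Op')\,\hat W\Omega^*\,(\Op'\otimes\Op')^*.
$$

Applying this to operators of rank one, we get
$$
\int_G|\langle\pi(g)\varphi_1,\varphi_2\rangle|^2dg=\|D^{1/2}\varphi_1\|^2\,\|\varphi_2\|^2
\quad\text{for}\quad\varphi_1,\varphi_2\in C_c(Q).
$$
Hence $\pi$ is square-integrable. Its Duflo--Moore operator transforms under $\Ad\pi$ in the
same way as $D$, so it is a multiple of $D$ by irreducibility, and the last identity shows that
it is $D$. Thus $\G$ is the Galois map and it is unitary. Since $\CJ^2=1$, the formula for $\G$
is equivalent to~\eqref{eq:DBTF}.

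Finally, \eqref{eq:OmegaF} follows from~\eqref{eq:Omega} and~\eqref{eq:equiv}, because
$\sigma_x^{-1}(q_2,0)=(xq_2,-x.\beta(x^{-1},xq_2))$.
\end{proof}

The left side of~\eqref{eq:DBTF} is the definition of the dual cocycle in~\cite{BGNT2},
and~\eqref{eq:OmegaF} is the formula of \cite[Theorem~3.1]{BGNT2}.

\section{Multiplicative unitaries and cocycle bicrossed products}\label{sec:mult}

Almost every point of $(G\times Q)^2$ can be written uniquely as $(g,x;h,x'y')$, with
$x',y,y'\in Q$ determined by
\begin{equation}\label{eq:split}
h\tr x=x',\qquad h\tr(xy)=x'y'.
\end{equation}
By~\eqref{eq:eta}, these relations imply $h^\flat x^\flat\eta(y)=x'^\flat\eta(y')$, that is,
\begin{equation}\label{eq:split2}
(\sigma_{x'}h\sigma_x^{-1})\tr y=y'.
\end{equation}
We define
\begin{equation}\label{eq:U}
(UF)(g,x;h,x'y'):=\frac{|x'|}{|h|}\,\frac{B(x',y')}{B(x,y)}\,
F(hg,x';\sigma_{x'}h\sigma_x^{-1},y').
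\end{equation}

As motivation only, think of $(h,z)$ as an arrow from $h^{-1}\tr z$ to $z$, and of $M$ as the
convolution algebra of such arrows. The coproduct $\Dhat_\Omega$ splits the arrow
$h\colon xy\to x'y'$ into $h\colon x\to x'$ and $\sigma_{x'}h\sigma_x^{-1}\colon y\to y'$.
Then~\eqref{eq:U} is what the usual recipe
$U^*(a_1\otimes a_2)=\Dhat_\Omega(a_2)(a_1\otimes1)$ suggests.

\begin{proposition}\label{prop:implement}
We have $U=Y\hat W\Omega^*$ for a unitary $Y\in M\bar\otimes M'$. Consequently, $U$ is a unitary
in $M\bar\otimes B(H)$ and $U^*(1\otimes a)U=\Dhat_\Omega(a)$ for $a\in M$. The slices
$(\iota\otimes\omega)(U)$ generate $M$.
\end{proposition}

\begin{proof}
Put
\begin{equation}\label{eq:Y}
(YF)(g,x;h,z):=|x|\,\overline{B(x,y)}\,F(\sigma_xg,\,x^{-1}\tr x;\,h\sigma_x^{-1},z),
\quad\text{where }xy=h^{-1}\tr z.
\end{equation}
The right side has the equivariance~\eqref{eq:equiv} in both legs. The translations
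$g\mapsto\sigma_xg$ and $h\mapsto h\sigma_x^{-1}$ multiply integrals with respect to
$|q|^{-1}dq$ by $|x|^{-1}$ and $\Delta(x)^{-1}$, respectively. So in $\|YF\|^2$ the variable $x$
is integrated against $\Delta(x)^{-1}dx$. Since $\eta(x^{-1}\tr x)=-\eta(x^{-1})$,
Lemma~\ref{lem:measure} shows that $x\mapsto x^{-1}\tr x$ is a measure class isomorphism taking
this measure to $|x|^{-1}dx$. Hence $Y$ is isometric. It is onto because the substitution
in~\eqref{eq:Y} is invertible.

By Lemma~\ref{lem:model}, $Y$ commutes with $\rho_k\otimes1$. It also commutes with
$1\otimes\lambda_k$, because $h^{-1}\tr z$ does not change when $(h,z)$ is replaced by
$(k^{-1}h,k^{-1}\tr z)$. Thus $Y\in M\bar\otimes M'$. Inserting~\eqref{eq:WOmega}
into~\eqref{eq:Y}, and using $(h\sigma_x^{-1})\tr(x^{-1}\tr x)=x'$ and
$|h\sigma_x^{-1}|=|h|\,|x|$, we obtain~\eqref{eq:U}. Therefore
$$
U^*(1\otimes a)U=\Omega\hat W^*(1\otimes a)\hat W\Omega^*=\Dhat_\Omega(a).
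$$

Let $N\subset M$ be the von Neumann algebra generated by the slices of $U$. Then
$U\in N\bar\otimes B(H)$, and so $\Dhat_\Omega(M)\subset N\bar\otimes B(H)$.
By~\eqref{eq:DeltaQ}, $N$ contains the functions $x\mapsto\int\phi(xy)\chi(y)\,dy$ for
$\phi\in L^\infty(Q)$ and $\chi\in L^1(Q)$, hence all of $L^\infty(Q)$. It follows that
$\Omega\in N\bar\otimes B(H)$. Then
$\lambda_g\otimes\lambda_g=\Omega^*\Dhat_\Omega(\lambda_g)\Omega$ lies in $N\bar\otimes B(H)$ for
all $g$, so $N=M$.
\end{proof}

\begin{proposition}\label{prop:pentagon}
We have $U_{12}U_{13}U_{23}=U_{23}U_{12}$.
\end{proposition}

\begin{proof}
Almost every point of $(G\times Q)^3$ has the form $P=(g,x_0;\,h,x_1y_1;\,k,x_2y_2z_2)$, where
\begin{gather*}
h\tr x_0=x_1,\qquad h\tr(x_0y_0)=x_1y_1,\\
k\tr x_1=x_2,\qquad k\tr(x_1y_1)=x_2y_2,\qquad k\tr(x_1y_1z_1)=x_2y_2z_2.
\end{gather*}
Put $h':=\sigma_{x_1}h\sigma_{x_0}^{-1}$, $k':=\sigma_{x_2}k\sigma_{x_1}^{-1}$ and
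$m:=\sigma_{x_2y_2}k\sigma_{x_1y_1}^{-1}$. By~\eqref{eq:split2} we have $k'\tr y_1=y_2$,
$k'\tr(y_1z_1)=y_2z_2$ and $m\tr z_1=z_2$.

To evaluate $(U_{12}U_{13}U_{23}F)(P)$ we apply~\eqref{eq:U} three times. The substitutions and
the phases they produce are
\begin{align*}
P&\mapsto(hg,x_1;\ h',y_1;\ k,x_2y_2z_2),&&B(x_1,y_1)/B(x_0,y_0),\\
&\mapsto(khg,x_2;\ h',y_1;\ k',y_2z_2),&&B(x_2,y_2z_2)/B(x_1,y_1z_1),\\
&\mapsto(khg,x_2;\ k'h',y_2;\ \sigma_{y_2}k'\sigma_{y_1}^{-1},z_2),&&B(y_2,z_2)/B(y_1,z_1).
\intertext{For $(U_{23}U_{12}F)(P)$ they are}
P&\mapsto(g,x_0;\ kh,x_2y_2;\ m,z_2),&&B(x_2y_2,z_2)/B(x_1y_1,z_1),\\
&\mapsto(khg,x_2;\ k'h',y_2;\ m,z_2),&&B(x_2,y_2)/B(x_0,y_0).
\end{align*}
In both cases the positive factors multiply to $|x_2|^2|y_2|\,|h|^{-1}|k|^{-2}$. The product of
the first three phases, divided by the product of the last two, is $\Psi_1/\Psi_2$, where
$\Psi_j:=\Psi(x_j,y_j,z_j)$.

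The two end points differ only in the third leg. By~\eqref{eq:sigma} we have
$\sigma_{y_2}k'\sigma_{y_1}^{-1}=v_2mv_1^{-1}$, with $v_j\in V$ and
$e^{i\langle\eta(z_j),v_j\rangle}=\Psi_j$. Since $m\tr z_1=z_2$, property~\eqref{eq:equiv} gives
$$
F(\ldots;v_2mv_1^{-1},z_2)=\frac{\Psi_2}{\Psi_1}\,F(\ldots;m,z_2).
$$
This cancels the ratio of the phases.
\end{proof}

It remains to express~\eqref{eq:U} in coordinates. For almost all
$(q_1,\xi_1;q_2,\xi_2)\in(Q\times\hat V)^2$, define $x,x',y,y',t\in Q$ by
$$
\eta(x)=\xi_1,\quad\eta(x')=q_2^\flat\xi_1,\quad\eta(xy)={q_2^{-1}}^\flat\xi_2,\quad
\eta(x'y')=\xi_2,\quad\eta(t)=\xi_2-q_2^\flat\xi_1,
$$
and put $r:=x'^{-1}q_2x$. Define
\begin{align*}
\tau(q_1,\xi_1;q_2,\xi_2)&:=(q_2q_1,\eta(x');\,r,\eta(y')),\qquad
J_\tau(q_1,\xi_1;q_2,\xi_2):=|q_2^{-1}x'|^2,\\
\Theta(q_1,\xi_1;q_2,\xi_2)&:=\frac{b(y'^{-1},x'^{-1})}{b(y^{-1},x^{-1})}\cdot
\frac{\psi(x'^{-1},q_2,q_1)\,\psi(t^{-1},x',x'^{-1})}
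{\psi(t^{-1},q_2x,x^{-1})\,\psi(t^{-1},x',r)}.
\end{align*}
Since $q_2^{-1}x'=\eta^{-1}(\eta(q_2^{-1})+\xi_1)$, these are the functions denoted by $v$,
$J_v$ and $\Theta$ in \cite[Theorem~3.3]{BGNT2}.

Let $L:=Q\ltimes\hat V$. We identify $Q$ with the subgroup of elements $(q,0)$, write
$\tilde x:=(x,\eta(x))$, and let $Q_\eta:=\{\tilde x:x\in Q\}$. This is a closed subgroup of
$L$. By Lemma~\ref{lem:measure} it meets $Q$ trivially, and $Q_\eta Q=Q\times\eta(Q)$ is conull,
as is its inverse $QQ_\eta$. So $(Q,Q_\eta)$ is a matched pair. The formula
$$
T(q,\eta(x)):=q^{-1}\tilde x=(q^{-1}x,{q^{-1}}^\flat\eta(x))
$$
defines a measure class isomorphism $T\colon Q\times\hat V\to L$, because
$T(q,\eta(x))^{-1}=(x^{-1}q,\eta(x^{-1}))$.

\begin{theorem}\label{thm:main}
The pair $\hat G_\Omega=(W^*(G),\Omega\Dhat(\cdot)\Omega^*)$ is a locally compact quantum group
with multiplicative unitary $\hat W_\Omega=U$, and
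\begin{equation}\label{eq:mult}
(\CF_V\otimes\CF_V)\hat W_\Omega(\CF_V^*\otimes\CF_V^*)f=\Theta\,J_\tau^{1/2}\,(f\circ\tau)
\end{equation}
for $f\in L^2(Q\times\hat V,|q|^{-1}dq\,d\xi)^{\otimes2}$. The function
$\theta:=\Theta\circ(T^{-1}\times T^{-1})$ is a pentagonal $2$-cocycle, and $\hat G_\Omega$ is
isomorphic to the cocycle bicrossed product defined by $(Q,Q_\eta)$ and~$\theta$.
\end{theorem}

\begin{proof}
We first prove~\eqref{eq:mult} for $U$. Take $g=(q_1,0)$ and $h=(q_2,0)$ in~\eqref{eq:U}. Then
$hg=(q_2q_1,\beta(q_2,q_1))$, which by~\eqref{eq:equiv} contributes the factor
$\psi(x'^{-1},q_2,q_1)$. Next, $\sigma_{x'}h\sigma_x^{-1}=(r,x'^{-1}.v)$, where $v\in V$ is the
element
\begin{align*}
h\sigma_x^{-1}(r,0)^{-1}\sigma_{x'}
&=\big[h\sigma_x^{-1}(q_2x,0)^{-1}\big]\big[(q_2x,0)(r,0)^{-1}(x',0)^{-1}\big]
\big[(x',0)\sigma_{x'}\big]\\
&=-\beta(q_2x,x^{-1})-\beta(x',r)+\beta(x',x'^{-1}).
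\end{align*}
This contributes $e^{i\langle x'^\flat\eta(y'),v\rangle}=e^{i\langle\eta(t),v\rangle}$, which
accounts for the other three $\psi$-factors of $\Theta$.

Now we compare $\tau$ with the map $w$ of the matched pair $(Q,Q_\eta)$. In $L$ we have
$q_2\tilde x=\tilde x'r$. Put $\ell:=T(q_1,\xi_1)=q_1^{-1}\tilde x$ and
$m:=T(q_2,\xi_2)=q_2^{-1}\tilde x'\tilde y'$. Then
\begin{align*}
p_2(\ell)^{-1}m&=(q_2\tilde x)^{-1}\tilde x'\tilde y'=r^{-1}\tilde y'=T(r,\eta(y')),\\
\ell\,p_1(p_2(\ell)^{-1}m)&=q_1^{-1}\tilde xr^{-1}=(q_2q_1)^{-1}\tilde x'=T(q_2q_1,\eta(x')).
\end{align*}
Thus $w\circ(T\times T)=(T\times T)\circ\tau$. The unitary $H\to L^2(L)$ defined by $\CF_V$ and
$T$ therefore transforms $U$ into $\theta U_w$; the positive factors match because both
operators are unitary.

By Proposition~\ref{prop:pentagon}, $\theta$ is a pentagonal $2$-cocycle. By
Theorem~\ref{thm:VV}, the algebra generated by the slices of $U$, with the coproduct
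$U^*(1\otimes\cdot\,)U$, is a locally compact quantum group with multiplicative unitary $U$,
isomorphic to the cocycle bicrossed product defined by $(Q,Q_\eta)$ and $\theta$. By
Proposition~\ref{prop:implement}, this algebra with this coproduct is $(M,\Dhat_\Omega)$.
\end{proof}

\appendix

\section{Comparison with De Commer's formula}

A multiplicative unitary depends on the choice of a GNS-map. In~\cite{BGNT2} the choice is made
through the formula of \cite[Proposition~5.4]{DC},
$$
\hat W_\Omega=(\tilde J\otimes\hat J)\,\Omega\,\hat W^*(J\otimes\hat J)\,\Omega^*.
$$
Here $Jf=\bar f$, $\hat J=J\CJ$, and $\tilde J$ is the modular conjugation of the Galois object,
so $\Op'(\tilde JF)=\Op'(F)^*$. We check that this operator is $U$. Since
$\hat W^*(J\otimes\hat J)=(J\otimes\hat J)\hat W$, we have to show that
$(\tilde J\otimes\hat J)\Omega(J\otimes\hat J)=Y$.

From~\eqref{eq:kernel}, and~\eqref{eq:key} for $(y,x,x^{-1})$, we get
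$$
(\tilde JF)(g,x)=\Delta(x)^{-1/2}|x|\,\overline{B(x,x^{-1})\,F(\sigma_xg,x^{-1})}.
$$
We also have $(JF)(g,x^{-1})=\overline{F(g,x^{-1}\tr x)}$ and $\hat J\lambda_k\hat J=\rho_k$.
In particular, for $\phi\in L^\infty(Q)$ the operator $\hat J\phi\hat J$ multiplies $F(h,z)$ by
$\overline{\phi(h^{-1}\tr z)}$. Hence, with $xy=h^{-1}\tr z$,
$$
\big((\tilde J\otimes\hat J)\Omega(J\otimes\hat J)F\big)(g,x;h,z)
=|x|\,\frac{B(x^{-1},xy)}{B(x,x^{-1})}\,F(\sigma_xg,\,x^{-1}\tr x;\,h\sigma_{x^{-1}},z).
$$
Write $h\sigma_{x^{-1}}=hv\sigma_x^{-1}$ with $v=\sigma_{x^{-1}}\sigma_x\in V$.
By~\eqref{eq:sigma} and~\eqref{eq:equiv}, removing $v$ produces the factor
$$
\Psi(x,x^{-1},xy)=\frac{B(x,x^{-1})}{B(x^{-1},xy)\,B(x,y)},
$$
and we arrive at~\eqref{eq:Y}.

\end{document}
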